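\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{arguments}{Heuristic arguments}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\noindent{\huge Weakly inhomogeneous random media with\\[2mm] Anderson localization at all frequencies}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
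\end{center}

{\small\noindent\textbf{Abstract.} We study the acoustic operator
$$\A=-\frac1{\rho(x)}\Delta$$
in $\R^n$, where $\rho$ is a stationary random field. For $n\geq3$ it is expected that long waves in a disordered medium are extended, and that a medium of weak contrast cannot localize all waves. We show that this is false for media with algebraically decaying correlations. For every $n\geq2$ and $\eps>0$ we construct a H\"older continuous field with $|\rho-1|\leq\eps$ which, for each $r\geq 1$, is within $O(r^{-\alpha})$ of a field with range of dependence $r$, and for which the spectrum of $\A$ is $[0,\infty)$ and is pure point. The eigenfunctions decay exponentially, on a length which exceeds the wavelength at most by an arbitrarily small power of the frequency or of its inverse. Dynamical localization holds at all positive frequencies. The medium is a Poisson cloud of thin Bragg reflectors of all sizes.}

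\section*{Introduction}

A classical theorem on the Anderson model says that on the lattice $\Z^n$, in any dimension, sufficiently strong disorder makes the whole spectrum pure point \cite{FS,vDK,AM}. Its proof uses the boundedness of the kinetic energy. For waves in a continuous medium the kinetic energy is unbounded, and there is a second obstacle at the other end of the spectrum: long waves average the medium and see it as almost homogeneous.

In this paper we ask whether complete localization is nevertheless possible for the operators
\begin{gather*}
\A=-\frac1{\rho(x)}\Delta,\qquad \frac12\leq\rho(x)\leq\frac32,\qquad x\in\R^n,\quad n\geq2 .
\end{gather*}
Such an operator is self-adjoint and non-negative in $L_2(\R^n,\rho\,dx)$. It describes sound in a fluid of constant mass density and compressibility $\rho$. For $n=2$ it is also the Laplace--Beltrami operator of the metric $\rho\,dx^2$.

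The field $\rho$ will be random. We call it \textit{stationary} if its law is invariant under the shifts by $\Z^n$. We say that it has \textit{range of dependence} $r$ if its restrictions to any two sets at distance greater than $r$ are independent. Throughout, $|x|=\max_i|x_i|$, and $X(x,r)$ is the open cube $\{y:|y-x|<r\}$.

Some decay of correlations has to be required in our question. Without it one can look for examples among exactly separable media, which are built from one-dimensional ones and keep their memory along whole hyperplanes. For disordered media in dimension $n\geq3$ the accepted prediction is that the modes of low frequency are extended (see \cite{JSS} and, for a recent discussion, \cite{MRS}). We prove that this prediction fails in the class of media with algebraically decaying correlations, however small the contrast is.

\begin{theorem}[Main Theorem]\label{th0}
Let $n\geq2$ and $0<\eps\leq1/2$. There are positive constants $\alpha,\beta,c,C$ and a stationary random field $\rho$ on $\R^n$ with the following properties.
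\begin{itemize}
\item[(i)] $|\rho(x)-1|\leq\eps$ and $|\rho(x)-\rho(y)|\leq\eps|x-y|^\alpha$ for all $x,y$.
\item[(ii)] For every $r\geq1$ there is a stationary field $\rho_r$ with range of dependence $r$ such that $\sup_x|\rho(x)-\rho_r(x)|\leq Cr^{-\alpha}$.
\item[(iii)] Almost surely $\sigma(\A)=[0,\infty)$, the spectrum is pure point, and every eigenfunction $u$ with eigenvalue $\lambda$ satisfies
\begin{gather}\label{decay}
|u(x)|\leq C_u\exp\big(-c\sqrt\lambda\,\min(\lambda,\lambda^{-1})^{\eps}\,|x|\big).
\end{gather}
\item[(iv)] For every compact set $K\subset(0,\infty)$ there is $C_K$ such that for all $x,y$
\begin{gather}\label{dyn}
\mathbb{E}\sup_f\big\|\mathbf 1_{X(x,1)}f(\A)\mathbf 1_{X(y,1)}\big\|\leq C_K\exp(-|x-y|^\beta),
\end{gather}
where the supremum is over the Borel functions with $|f|\leq\mathbf 1_K$.
\end{itemize}
\end{theorem}

By (ii) the field is mixing. Moreover, two bounded Lipschitz functionals of its restrictions to sets at distance $r$ have covariance $O(r^{-\alpha})$, whatever the size of these sets.

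The correlations at large distances are needed only near $\lambda=0$. Put
$$\A_m=\rho^{-1}(-\Delta+m^2),\qquad m\geq0 .$$

\begin{theorem}\label{th00}
Let $n\geq2$, $0<\eps\leq1/2$ and $\lambda_0>0$. There is a stationary field $\rho$ with finite range of dependence which satisfies {\rm(i)} and has the following property. For each $m\geq0$, almost surely, the spectrum of $\A_m$ in $[\lambda_0,\infty)$ is pure point and \eqref{decay} holds there. Estimate \eqref{dyn} holds for $\A_m$ and compact $K\subset[\lambda_0,\infty)$. In particular, $\A_m$ is completely localized if $m^2\geq2\lambda_0$.
\end{theorem}

\begin{remark}
Localization of classical waves in dimension $n\geq2$ was proved by Figotin and Klein \cite{FK}, Combes, Hislop and Tip \cite{CHT}, and Klein and Koines \cite{KK}. These works concern random perturbations of a periodic medium with a spectral gap, and frequencies near the edges of that gap. The recent work \cite{AFJQU} on crystals of resonators also gives a window at a spectral edge. For low frequencies, Duerinckx and Gloria \cite{DG} used homogenization to bound from below the localization length of possible eigenfunctions of $-\mathrm{div}(a\nabla)$; such bounds do not decide whether these eigenfunctions exist. A non-rigorous study of localization under long-range correlations can be found in \cite{Sh}. For the lattice Anderson model, the preprints \cite{O2,O3} announce pure point spectrum for $n=2$ and an interval of absolutely continuous spectrum for $n\geq3$ at weak disorder. We know of no earlier mixing, uniformly elliptic acoustic medium in dimension $n\geq3$ which is localized on an interval $(0,\lambda_0)$, let alone on the whole spectrum.
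\end{remark}

\begin{remark}
Our exponent $\alpha$ is small, and the medium is specially designed. The theorems do not decide the nature of the spectrum near zero for media with finite range of dependence. They show that a proof of delocalization cannot rest only on uniform ellipticity, small contrast and an unspecified algebraic rate in (ii).
\end{remark}

Let us describe the medium informally. We divide the frequency axis into intervals $[k_s,k_{s+1}]$, $s\in\Z$. To each interval we assign a Poisson cloud of very wide and thin rectangular plates, normal to the coordinate axes. The plates are of two kinds. One of the first kind carries a weak sinusoidal grating with a random period. One of the second kind shifts $\rho$ by a small random constant on a part of its thickness. The contrast of the plates tends to zero as $s\to\pm\infty$, and $\rho-1$ is the sum of their contributions and of a weak field of alloy type.

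\begin{arguments}
Fix a frequency, and consider a cube which is large compared with the wavelength and small compared with the width of the corresponding plates. The much thinner plates have zero mean across their thickness, so the wave hardly notices them. The remaining plates look like infinite layers. Hence in this cube the equation is very close to one with separated variables.

In the separated equation, whatever the normal component of the wave vector is, the wave soon meets a plate which reflects it. This alone is not stable, because a small error can transfer energy between different separated modes. It becomes stable in a slab which has no eigenvalue near the given frequency. The plates of the second kind provide many independent attempts to find such a slab. Thus, with overwhelming probability, a given point is enclosed by $2n$ almost opaque slabs. The medium behaves as a system of weakly coupled resonators whose walls depend on the frequency, and a very weak disorder is enough to localize such a system.

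Several ingredients have been used before. Castro and Zuazua \cite{CZ} placed gratings of decreasing amplitude and period in a H\"older density in order to concentrate a sequence of high frequency waves near a point. Periodic blocks whose gaps cover all energies were concatenated by Avila \cite{Av}. Damanik, Fillman and Gorodetski \cite{DFG} carried the resulting thin spectra to higher dimensions by separation of variables. Our Wegner estimate combines Stollmann's translation argument \cite{St} with the use of polynomial weights for sign-changing single-site functions, as in \cite{LPTV}. Sections \ref{sec5} and \ref{sec6} follow the multiscale analysis of \cite{FS,vDK,GK}. We give it in full because the constants have to be uniform in the frequency.
\end{arguments}

Section \ref{sec1} contains the exact definition of $\rho$ and two statements which imply Theorems \ref{th0} and \ref{th00}. These are proved in Sections \ref{sec2}--\ref{sec7}.

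\section{\label{sec1}Construction of the field $\rho$ and main results}

We put $T=60n$, $B=100T$, and choose first $\theta\in(0,\frac1{2B}]$ and then a large number $N_0$. For $s\in\Z$ and $0\leq p\leq B$ let
\begin{gather*}
N_s=N_0^{(1+\theta)^{|s|}},\qquad k_0=1,\quad k_{s+1}=k_sN_s^{10},\qquad I_s=[k_s^2,k_{s+1}^2],\qquad h_s(p)=\frac{N_s^p}{k_s}.
\end{gather*}
The intervals $I_s$ cover $(0,\infty)$. We have $(1+\theta)^{T}\leq1.01$ and $N_s^{9.5}\leq h_s(p)/h_{s+1}(p)\leq N_s^{10.5}$. Hence $h_s(p)$ decreases in $s$, and for $0\leq j\leq T$
\begin{gather}\label{scales}
N_s^{0.99}\leq N_{s\pm j}\leq N_s^{1.01},\qquad
\frac{h_s(p)}{h_{s+j}(p)},\ \frac{h_{s-j}(p)}{h_s(p)}\in\big[N_s^{9j},N_s^{11j}\big].
\end{gather}
Summation of a geometric progression gives
\begin{gather}\label{kN}
(N_s/N_0)^{10/\theta}\leq\max(k_s,k_s^{-1})\leq N_s^{11/\theta}.
\end{gather}

We fix three smooth compactly supported functions:
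\begin{itemize}
\item an odd function $\varphi$ on $(-1,1)$ with $|\varphi|\leq1$ and $\varphi=1$ on $[\frac14,\frac34]$;
\item a function $\chi$ on $(-1,1)^{n-1}$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]^{n-1}$;
\item a function $v\geq0$ on $(-1,1)^n$ with $\sum_{\gamma\in\Z^n}v(x-\gamma)=1$.
\end{itemize}

A \textit{type} is a triple $(s,i,a)$, where $s\in\Z$ is the level, $i\in\{1,\dots,n\}$ is the direction and $a\in\{1,2\}$ is the kind. When $i$ is given, $x'$ denotes the vector $x$ without its $i$-th coordinate. Let
$$d_{s,1}=h_s(3),\qquad d_{s,2}=h_s(42),\qquad \Lambda_s=h_s(B).$$
The \textit{plate} of type $(s,i,a)$ with centre $y$ is the box $\{x:|x_i-y_i|<d_{s,a},\ |x'-y'|<\Lambda_s\}$. A plate carries a mark $\xi\in[0,1]$, and its \textit{profile} is the function
\begin{gather*}
\varphi\Big(\frac{x_i-y_i}{d_{s,a}}\Big)\,\chi\Big(\frac{x'-y'}{\Lambda_s}\Big)\times
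\begin{cases}
N_s^{-1}\big(12+\cos(4\xi k_{s+1}(x_i-y_i))\big),&a=1,\\
N_s^{-2}\,\xi,&a=2.
\end{cases}
\end{gather*}
The profile is odd in $x_i-y_i$. Therefore it equals $\partial_iF$, where $F$ is supported in the plate and $|F|\leq13d_{s,a}/N_s$.

For each type we take a Poisson process of centres, whose intensity is the inverse of the volume of one plate, with independent marks uniformly distributed in $[0,1]$. The processes of different types are independent. Then we apply a thinning of Mat\'ern type:
\begin{itemize}
\item a plate is discarded if it meets another plate of the same type;
\item a plate of type $(s,i,1)$ is also discarded if it meets a plate of type $(s-1,i,1)$.
\end{itemize}
Both rules refer to the configuration before the thinning. Let $W_s$ be the sum of the profiles of the retained plates of level $s$. Retained plates of the same type are disjoint, so
\begin{gather}\label{Ws}
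|W_s|\leq14n/N_s,\qquad|\nabla W_s|\leq Ck_{s+1}/N_s .
\end{gather}

Finally, let $\omega_\gamma$, $\gamma\in\Z^n$, be uniformly distributed in $[0,1]$ and independent of each other and of the plates. We set
\begin{gather*}
W_*(x)=g\sum_{\gamma\in\Z^n}\omega_\gamma\big(v(x-\gamma+e_1)-v(x-\gamma)\big),\qquad g=N_0^{-2T}.
\end{gather*}
Writing each difference as an integral of $\partial_1v$, we see that
\begin{gather}\label{Wstar}
|W_*|\leq g,\qquad|\nabla W_*|\leq Cg,\qquad W_*=\partial_1F_*\ \text{ with }\ |F_*|\leq g .
\end{gather}
For $s_0\in\Z\cup\{-\infty\}$ we define the stationary field
\begin{gather}\label{rho}
\rho^{s_0}=1+W_*+\sum_{s\geq s_0}W_s .
\end{gather}
We always assume that $N_0$ is so large that $g+14n\sum_sN_s^{-1}\leq1/2$.

\begin{theorem}\label{th1}
There is $\beta=\beta(n,\theta)>0$ such that the following holds if $N_0$ is large enough, depending only on $n$ and $\theta$. Let $\rho=\rho^{s_0}$, $m\geq0$, and let $s\geq s_0$ be an integer. Then almost surely the spectrum of $\A_m$ in $I_s$ is pure point, and every eigenfunction with eigenvalue $\lambda\in I_s$ satisfies
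\begin{gather}\label{decay1}
|u(x)|\leq C_u\exp\big(-\tfrac18\sqrt\lambda\,N_s^{-55}|x|\big).
\end{gather}
Moreover, \eqref{dyn} holds for $\A_m$ with $K=I_s$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\alpha=\theta/24$ and $\eps>0$. If $N_0$ is large enough, then all the fields $\rho^{s_0}$ have property {\rm(i)}. For finite $s_0$ the field $\rho^{s_0}$ has finite range of dependence. The field $\rho=\rho^{-\infty}$ has property {\rm(ii)}, and for it $\sigma(\A)=[0,\infty)$ almost surely.
\end{theorem}

These two theorems imply those of the Introduction. Indeed, by \eqref{kN} we have $N_s\leq N_0^2\max(\lambda,\lambda^{-1})^{\theta/18}$ for $\lambda\in I_s$. So \eqref{decay1} gives \eqref{decay} if $\theta\leq\eps/4$. Zero is not an eigenvalue of $\A$, and a compact subset of $(0,\infty)$ meets only finitely many $I_s$. It remains to take $s_0=-\infty$ for Theorem \ref{th0}, and a finite $s_0$ with $k_{s_0}^2\leq\lambda_0$ for Theorem \ref{th00}.

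The proofs are organized as follows.

In Section \ref{sec2} we fix the level $s$, rescale the problem and collect elementary estimates.

Section \ref{sec3} contains deterministic lemmas on almost separable equations and the Wegner estimate.

Section \ref{sec4} is the central step. There we show that a given point is enclosed by opaque slabs, for all $\lambda\in I_s$, with probability at least $1-2\exp(-N_s^2)$.

In Section \ref{sec5} we pass from this estimate to all larger scales, and in Section \ref{sec6} we complete the proof of Theorem \ref{th1}.

Theorem \ref{th2} is proved in Section \ref{sec7}.

\section{\label{sec2}Preliminaries: scaling, norms and operators}

Until the end of Section \ref{sec6} we fix $s_0$, $m$ and $s\geq s_0$, and write $\rho=\rho^{s_0}$, $N=N_s$. The letters $c,C$ stand for positive constants which depend only on $n$, $\theta$ and the fixed functions $\varphi,\chi,v$. Since $N\geq N_0$, we may assume that $N$ is larger than any such constant.

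We multiply all lengths by $k_s$ and keep the notation for the rescaled objects, including $m$, $h_j(p)$, $d_{j,a}$ and $\Lambda_j$. Thus $h_s(p)=N^p$, the interval $I_s$ becomes
$$I=[1,N^{20}],$$
and the lattice in the definition of $W_*$ gets the step $k_s$. We use the abbreviations
\begin{gather*}
d=N^3,\qquad\ell=N^{40},\qquad D=N^{42},\qquad R=N^{45},\qquad\eta=N^{-T}.
\end{gather*}
So $d_{s,1}=d$ and $d_{s,2}=D$. Let $\F$ be the $\sigma$-algebra generated by the marked Poisson processes of levels $\leq s-2$, and let $\Prob_\F$ be the conditional probability.

Let $\lambda\in I$, and let $\Omega$ be an open box, an interval or the real line. It is enough to consider real functions. We put
$$\|u\|_1^2=\int_\Omega\big(\lambda^{-1}|\nabla u|^2+u^2\big)dx$$
and denote by $\|\cdot\|_{-1}$ the norm dual to $\|\cdot\|_1$ on $H_0^1(\Omega)$. The norm of $L_2(S)$ is denoted by $\|\cdot\|_S$, or by $\|\cdot\|$ if $S=\Omega$. We will deal with operators
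\begin{gather}\label{P}
P=-\lambda^{-1}\Delta-U,\qquad U\in L_\infty(\Omega),\quad U\leq4 .
\end{gather}
The subscript $\Omega$ indicates the Dirichlet realization. Solutions are always weak solutions in $H^1_{\rm loc}$. A \textit{cut-off} is a smooth function with values in $[0,1]$ whose derivatives of orders one and two are bounded by $C$.

We need four estimates. First, let $\psi$ be a cut-off, $\psi u\in H^1_0(\Omega)$, and $Pu=0$ near $\supp\psi$. Testing the equation with $\psi^2u$ gives the Caccioppoli inequality
\begin{gather}\label{cacc}
\|\psi u\|_1\leq C\|u\|_{\Omega\cap\supp\psi}.
\end{gather}
Second, for every cut-off $\psi$
\begin{gather}\label{comm}
\langle[P,\psi]u,w\rangle=\lambda^{-1}\int u\,(2\nabla\psi\cdot\nabla w+w\Delta\psi)\,dx,\qquad
\|[P,\psi]u\|_{-1}\leq C\|u\|_{\Omega\cap\supp\nabla\psi}.
\end{gather}
Third, $P_\Omega+5\geq1-\lambda^{-1}\Delta$. Hence, by the spectral theorem, for $0<\tau\leq1$
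\begin{gather}\label{res}
\dist(0,\sigma(P_\Omega))\geq\tau\quad\Longrightarrow\quad\|P_\Omega^{-1}f\|_1\leq6\tau^{-1}\|f\|_{-1}.
\end{gather}
Fourth, we call a bounded function $V$ \textit{$\nu$-small} in $\Omega$ if $V=V_0+\mathrm{div}\,F$ there, with $|V_0|+\sqrt\lambda\,|F|\leq\nu$. In this case integration by parts gives
\begin{gather}\label{small}
\Big|\int_\Omega Vuw\,dx\Big|\leq C\nu\|u\|_1\|w\|_1,\qquad u\in H_0^1(\Omega),\ w\in H^1(\Omega).
\end{gather}

The equation $\A_mu=\lambda u$ is the equation $Pu=0$ with $U=\rho-m^2/\lambda$. We denote by $\Sigma(\Omega)$ the Dirichlet spectrum of $\A_m$ in a box $\Omega$. Since $P=\lambda^{-1}\rho(\A_m-\lambda)$, estimates \eqref{comm} and \eqref{res} have the following consequence. If $\A_mu=\lambda u$ in $\Omega$, $\dist(\lambda,\Sigma(\Omega))\geq\tau$ with $0<\tau\leq1$, and $\psi$ is a cut-off with compact support in $\Omega$, then
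\begin{gather}\label{cavity}
\|\psi u\|\leq CN^{20}\tau^{-1}\|u\|_{\supp\nabla\psi}.
\end{gather}

\section{\label{sec3}Auxiliary lemmas}

We begin with the first gap of the Mathieu operator.

\begin{lemma}\label{lm31}
Let $\delta>0$, $E\geq10\delta$ and $q=2\sqrt{\lambda E}$. Then the operator $-\lambda^{-1}\frac{d^2}{dt^2}-E-\delta\cos qt$ in $L_2(\R)$ has no spectrum in $(-\delta/8,\delta/8)$.
\end{lemma}

\begin{proof}
Consider the Floquet fibre with the basis $\exp\big(\mathrm i(\tau+(j+\frac12)q)t\big)$, $j\in\Z$, where $|\tau|\leq q/2$. In this basis the operator is a Jacobi matrix with diagonal entries $\lambda^{-1}(\tau+(j+\frac12)q)^2-E$ and off-diagonal entries $-\delta/2$. Its block $j\in\{-1,0\}$ has the eigenvalues
$$\lambda^{-1}\tau^2\pm\sqrt{\lambda^{-2}q^2\tau^2+\delta^2/4}.$$
Since $\tau^2\leq q|\tau|/2$, their moduli are at least $\delta/4$. The other diagonal entries are at least $3E$, so the complementary block is bounded below by $29\delta$. The coupling between the two blocks has norm $\delta/2$. For a spectral parameter in $(-\delta/8,\delta/8)$, the Schur complement differs from the first block by at most $\delta/8+(\delta/2)^2/(28\delta)<\delta/4$. Hence it is invertible.
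\end{proof}

Let $H=-\lambda^{-1}\frac{d^2}{dt^2}-U$ be a one-dimensional operator of the form \eqref{P}. An interval $J$ of length $d/2$ is called a \textit{barrier} for $H$ if there is an operator $H_0=-\lambda^{-1}\frac{d^2}{dt^2}-U_0$ of the form \eqref{P} on the whole line such that
$$\dist(0,\sigma(H_0))\geq\frac1{8N}\qquad\text{and}\qquad U-U_0\ \text{ is $N^{-3/2}$-small in }J .$$

\begin{lemma}\label{lm32}
Let $J$ be a barrier for $H$, and let $J'$ be the concentric interval of length $1$. If $Hy=0$ in $J$, then $\|y\|_{J'}\leq e^{-cN^2}\|y\|_J$.
\end{lemma}

\begin{proof}
Take a cut-off $\psi$ with compact support in $J$ which equals $1$ at distance $\geq1$ from the ends of $J$. Put $f(t)=c_0N^{-1}\dist(t,\R\setminus J)$ with $0<c_0\leq1$, and $w=e^f\psi y$. Then
$$H_0w=(H_0-e^fH_0e^{-f})w+(U-U_0)w+e^f[H,\psi]y .$$
We estimate the three terms in the norm $\|\cdot\|_{-1}$ on $\R$. The first is at most $Cc_0N^{-1}\|w\|_1$, because $|f'|\leq c_0/N$ and $\lambda\geq1$. The second is at most $CN^{-3/2}\|w\|_1$ by \eqref{small}. The third is at most $C\|y\|_J$ by the identity in \eqref{comm}, because $f\leq1$ on $\supp\psi'$. Now \eqref{res} gives
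$$\|w\|_1\leq C(c_0+N^{-1/2})\|w\|_1+CN\|y\|_J .$$
For a small constant $c_0$ the first term is absorbed by the left side. It remains to note that $f\geq c_0N^2/5$ on $J'$.
\end{proof}

In the next two lemmas $Q=Q_1\times\dots\times Q_n$ is a box and
\begin{gather}\label{sep}
\widetilde P=-\lambda^{-1}\Delta-\mu-\sum_{i=1}^nr_i(x_i),\qquad\mu\leq2,\quad\sum_i\sup|r_i|\leq\frac12 .
\end{gather}
We impose two conditions:
\begin{gather}
\tag{B}\label{B}
\begin{array}{c}\text{for all $i$ and all $E\leq3$, every subinterval of $Q_i$ of length $\ell$}\\
\text{contains a barrier for }-\lambda^{-1}\frac{d^2}{dt^2}-E-r_i;\end{array}\\
\tag{N}\label{N}
\dist(0,\sigma(\widetilde P_Q))\geq\eta .
\end{gather}

\begin{lemma}\label{lm33}
Assume \eqref{B} and \eqref{N}. If the sets $S,S'\subset Q$ lie on opposite sides of a slab $\{t<x_i<t+\ell\}$, then $\|\mathbf 1_S\widetilde P_Q^{-1}\mathbf 1_{S'}\|\leq e^{-cN^2}$.
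\end{lemma}

\begin{proof}
We expand in the Dirichlet eigenfunctions of $-\lambda^{-1}\Delta_{x'}-\sum_{j\neq i}r_j$, whose eigenvalues are at least $-1/2$. Then $\widetilde P_Q$ becomes an orthogonal sum of Dirichlet operators $H=-\lambda^{-1}\frac{d^2}{dt^2}-E-r_i$ on $Q_i$ with $E\leq3$. By \eqref{N} each of them satisfies $\|H^{-1}\|\leq\eta^{-1}$.

Let $f$ be supported on one side of $(t,t+\ell)$, and let $y=H^{-1}f$. Choose a barrier $J$ in this interval. Take a cut-off $\psi$ with $\supp\psi'\subset J'$ which vanishes on the side of $f$ and equals $1$ on the other side. Then $H(\psi y)=[H,\psi]y$. By \eqref{comm}, \eqref{res} and Lemma \ref{lm32},
$$\|\psi y\|\leq C\eta^{-1}e^{-cN^2}\|y\|\leq C\eta^{-2}e^{-cN^2}\|f\|.$$
The factor $C\eta^{-2}$ is absorbed by decreasing $c$.
\end{proof}

The following lemma removes the assumption of exact separability.

\begin{lemma}\label{lm34}
Assume \eqref{B} and \eqref{N}. Let $P=\widetilde P-V$ be of the form \eqref{P}, where $V$ is $(\eta/N)$-small in $Q$. If $u\in L_2(Q)$ and $Pu=0$ in $Q$, then
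$$\|u\|_{X(x,\ell)}\leq e^{-cN^2}\|u\|_Q\qquad\text{for all $x\in Q$ with }\dist(x,\partial Q)\geq D/8 .$$
\end{lemma}

\begin{proof}
Let $\psi_0$ be a cut-off with compact support in $Q$ which equals $1$ at distance $\geq1$ from $\partial Q$. Put
$$f=\widetilde P(\psi_0u)=V\psi_0u+[P,\psi_0]u .$$
By \eqref{cacc}, \eqref{comm} and \eqref{small} we have $\|f\|_{-1}\leq C\|u\|_Q$.

Let $\dist(x,\partial Q)\geq10\ell$, and let $\psi$ be a cut-off supported in $X(x,4\ell)$ and equal to $1$ on $X(x,3\ell)$. Take $h$ supported in $X(x,\ell)$ with $\|h\|=1$, and put $w=\widetilde P_Q^{-1}h$. Then
$$\int uh\,dx=\langle f,w\rangle=\int V\psi u\,w\,dx+\langle f,(1-\psi)w\rangle .$$
By \eqref{res}, $\|w\|_1\leq6/\eta$. So \eqref{small} and \eqref{cacc} bound the first term on the right by $CN^{-1}\|u\|_{X(x,4\ell)}$. The complement of $X(x,2\ell)$ is a union of $2n$ half-spaces, and Lemma \ref{lm33} gives $\|w\|_{Q\setminus X(x,2\ell)}\leq Ce^{-cN^2}$. Hence $\|(1-\psi)w\|_1\leq Ce^{-cN^2}$ by \eqref{cacc}. Covering $X(x,4\ell)$ by $4^n$ smaller cubes, we obtain for large $N$
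$$\|u\|_{X(x,\ell)}\leq\frac12\sup_{|y-x|\leq4\ell}\|u\|_{X(y,\ell)}+Ce^{-cN^2}\|u\|_Q .$$
If $\dist(x,\partial Q)\geq D/8=N^2\ell/8$, this inequality can be iterated $\lfloor N^2/40\rfloor$ times.
\end{proof}

The last lemma is the only place where the randomness of $W_*$ is essential. For a cube $\Omega$, let $\Gamma(\Omega)$ be the set of $\gamma$ for which the coefficient of $\omega_\gamma$ in $W_*$ is not identically zero on $\Omega$.

\begin{lemma}\label{lm35}
Let $\Omega,\Omega'$ be cubes with sides at most $S$, where $S\geq1$, and let $\Gamma(\Omega)\cap\Gamma(\Omega')=\varnothing$. Then for $0<\tau\leq1/8$
$$\Prob_\F\big\{\exists\lambda\in I:\ \dist(\lambda,\Sigma(\Omega))\leq\tau,\ \dist(\lambda,\Sigma(\Omega'))\leq\tau\big\}\leq(NS)^C\tau .$$
\end{lemma}

\begin{proof}
We fix all the plates. Let $\lambda_l(\omega)$ be the Dirichlet eigenvalues in $\Omega$, in increasing order. By comparison with the Laplacian, for either cube only the first $(NS)^C$ eigenvalues can be smaller than $2N^{20}$.

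Choose $\gamma^0\in\Gamma(\Omega)$ and put $t_\gamma=\gamma_1-\gamma_1^0$ for $\gamma\in\Gamma(\Omega)$. By \eqref{kN}, $\sum|t_\gamma|\leq(NS)^C$. In the original variables we have the identity
$$\sum_{\gamma\in\Z^n}(\gamma_1-\gamma_1^0)\big(v(x-\gamma+e_1)-v(x-\gamma)\big)=1 .$$
Therefore the shift $\omega\mapsto\omega+40\tau g^{-1}t$ adds the constant $40\tau$ to $\rho$ in $\Omega$. By the min-max principle it divides each $\lambda_l$ by at least $1+20\tau$. For $E\geq1/2$ we have $(E+2\tau)/(E-2\tau)\leq1+16\tau$, and so
$$\lambda_l(\omega)\leq E+2\tau\quad\Longrightarrow\quad\lambda_l(\omega+40\tau g^{-1}t)<E-2\tau .$$
The shift changes the probability of any event by at most $40\tau g^{-1}\sum|t_\gamma|$, and $g^{-1}\leq N^{2T}$. Hence the probability of $|\lambda_l-E|\leq2\tau$ is at most $(NS)^C\tau$.

Now we condition on the $\omega_\gamma$ with $\gamma\in\Gamma(\Omega')$. We sum the last bound over the relevant $l$ and over the points $E\in\Sigma(\Omega')$ which lie within $\tau$ of $I$.
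\end{proof}

\section{\label{sec4}Structure of the medium near a given point}

We fix a point $x^0$ and take it as the origin; no estimate below depends on its position. Let $r_i(t)$ be the sum, at the point $te_i$, of the profiles of all retained plates with direction $i$ and with level $j$ satisfying $s_0\leq j\leq s+T$. These functions obey the bound in \eqref{sep}.

\begin{lemma}\label{lm41}
In the cube $X(0,3R)$ one has
$$\rho(x)=1+w_0+\sum_{i=1}^nr_i(x_i)+V(x),$$
where $w_0$ is a constant, $|w_0|\leq g$, and $V$ is $(\eta/N)$-small for all $\lambda\in I$.
\end{lemma}

\begin{proof}
Let $j\leq s+T$. By \eqref{scales}, $\Lambda_j\geq N^{B-11T}=N^{89T}$. The sum of the retained profiles of type $(j,i,a)$ has $x'$-derivatives bounded by $C/(N_j\Lambda_j)$. So replacing all these sums by their values on the axes produces an error of at most $CRN^{-89T}$.

Let $j>s+T$. Then $d_{j,a}\leq N^{42-9T}$. Thus $\sum_{j>s+T}W_j=\mathrm{div}\,F$ with $\sqrt\lambda\,|F|\leq CN^{52-9T}$.

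It remains to treat $W_*$. After the rescaling, \eqref{Wstar} gives $|\nabla W_*|\leq C/k_s$ and $|F_*|\leq k_s$. We use \eqref{scales} in three cases.
\begin{itemize}
\item If $s>T$, then $k_s\geq N^{9T}$. We take $w_0=W_*(0)$, with an error of at most $CRN^{-9T}$.
\item If $s<-T$, then $k_s\leq N^{-9T}$. We take $w_0=0$, and $W_*$ is $N^{10-9T}$-small.
\item If $|s|\leq T$, then $|W_*|\leq g\leq N^{-1.98T}$, and we take $w_0=0$.
\end{itemize}
Since $T\geq120$, the sum of all the errors is less than $N^{-T-1}$.
\end{proof}

\begin{lemma}\label{lm42}
With $\Prob_\F$-probability at least $1-e^{-N^2}$, condition \eqref{B} holds in $X(0,3R)$ for all $\lambda\in I$.
\end{lemma}

\begin{proof}
Fix $i$. Let $\bar r$ be the part of $r_i$ which comes from the levels $j\leq s-2$. This function is $\F$-measurable. For these levels $k_{j+1}/k_s\leq N^{-9}$, so the derivative of $\bar r$ is bounded by $N^{-9}$, as in \eqref{Ws}.

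Consider a retained plate of type $(s,i,1)$ with mark $\xi$ and centre $y$, where $|y'|<\Lambda_s/2$. Put $q=4\xi N^{10}$. We claim that on the interval $|t-y_i|<d$
\begin{gather}\label{onplate}
r_i(t)=\bar r(y_i)+\frac1N\,\varphi\Big(\frac{t-y_i}d\Big)\big(12+\cos q(t-y_i)\big)+V_1(t),\qquad V_1\ \text{is $N^{-7/4}$-small}.
\end{gather}
Indeed, by the thinning rules our plate meets no other retained plate of the types $(j,i,1)$ with $|j-s|\leq1$. The function $\bar r$ differs from $\bar r(y_i)$ by at most $N^{-6}$. The plates of the second kind with $s-1\leq j\leq s+T$ contribute at most $(T+2)N^{-1.98}$. The plates of the first kind with $j\geq s+2$ have $d_{j,1}\leq N^{-15}$. Their contribution is therefore $F'$ with $\sqrt\lambda\,|F|\leq CN^{-5}$. This proves \eqref{onplate}.

For $E\in[-1,3]$ put $E_*=\max(E+\bar r(y_i),0)+12/N$. We say that the plate is \textit{tuned} to $(\lambda,E)$ if
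\begin{gather}\label{tuned}
\Big|\frac{q^2}{4\lambda}-E_*\Big|\leq N^{-2}.
\end{gather}
Suppose that \eqref{tuned} holds even with $6N^{-2}$ on the right. Then the plate provides a barrier for $-\lambda^{-1}\frac{d^2}{dt^2}-E-r_i$, in one of two ways.
\begin{itemize}
\item If $E+\bar r(y_i)>0$, we take $J=y_i+(\frac d4,\frac{3d}4)$ and $U_0=\frac{q^2}{4\lambda}+\frac1N\cos q(t-y_i)$, and apply Lemma \ref{lm31} with $\delta=1/N$.
\item If $E+\bar r(y_i)\leq0$, we take $J=y_i-(\frac d4,\frac{3d}4)$ and $U_0=E+\bar r(y_i)-\frac1N(12+\cos q(t-y_i))$. Then $H_0\geq11/N$.
\end{itemize}
The second case does not use the tuning, and it covers all $E<-1$ as well. Consequently it is enough to find tuned plates for the pairs $(\lambda,E)$ in an $N^{-2}$-net of $I\times[-1,3]$.

Fix such a pair. As $\xi$ runs over $[0,1]$, the quantity $q^2/(4\lambda)=4\xi^2N^{20}/\lambda$ covers $[0,4]$. While it stays in $[0,4]$, its derivative in $\xi$ is at most $8N^{10}$. So for each $y_i$ the marks satisfying \eqref{tuned} have measure at least $N^{-12}/4$.

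For $t_0\in\R$ consider the following event.
\begin{itemize}
\item The process of type $(s,i,1)$ has exactly one point $y$ in $\{|y_i-t_0|<3d,\ |y'|<3\Lambda_s\}$. This point satisfies $|y_i-t_0|<d$ and $|y'|<\Lambda_s/2$, and its mark satisfies \eqref{tuned}.
\item The process of type $(s-1,i,1)$ has no point in $\{|y_i-t_0|<3d_{s-1,1},\ |y'|<3\Lambda_{s-1}\}$.
\end{itemize}
On this event the plate with centre $y$ is retained and tuned. The expected number of points in each of the two boxes is $3^n$, so the event has $\Prob_\F$-probability at least $cN^{-12}$. Since $d_{s-1,1}\leq N^{14}$, the events with $t_0\in N^{15}\Z$ are independent under $\Prob_\F$.

The middle half of an interval of length $\ell/2$ contains more than $N^{24}$ such points $t_0$. All the corresponding events fail with probability at most $\exp(-cN^{12})$. Every interval of length $\ell$ contains an interval $(l\ell/2,(l+1)\ell/2)$ with $l\in\Z$. We take the union bound over the intervals of this form in $(-3R,3R)$, over the net and over $i$. It has at most $N^C$ terms.
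\end{proof}

For an interval $J$ put $Q(i,J)=\{x\in X(0,3R):x_i\in J\}$.

\begin{lemma}\label{lm43}
With $\Prob_\F$-probability at least $1-e^{-N^2}$ the following is true. For all $\lambda\in I$, all $\mu\leq2$ and all $i$, each of the intervals $(R,2R)$ and $(-2R,-R)$ contains an interval $J$ of length $D/2$ such that the operator \eqref{sep} satisfies \eqref{N} in $Q(i,J)$.
\end{lemma}

\begin{proof}
For $\mu\leq-1$ we have $\widetilde P\geq1/2$, so we may assume that $\mu\in[-1,2]$. Fix $i$ and one of the two intervals. Choose in it at least $N^3/7$ disjoint subintervals of length $6D$.

Call a subinterval with midpoint $t_0$ successful if the process of type $(s,i,2)$ has exactly one point $y$ in $\{|y_i-t_0|<3D,\ |y'|<3\Lambda_s\}$, and this point satisfies $|y_i-t_0|<D$, $|y'|<\Lambda_s/2$. The plate with centre $y$ is then retained. These events are independent and have probability at least $c$. So, outside an event of probability $e^{-cN^3}$, there are $M\geq cN^3$ successful subintervals.

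Let $y^1,\dots,y^M$ be the corresponding centres and $\xi_1,\dots,\xi_M$ their marks. We condition on all the random data except these marks, which remain independent and uniform. The thinning does not depend on the marks. Hence in the box $Q(i,J_l)$, where $J_l=y^l_i+(\frac D4,\frac{3D}4)$, we have
$$\widetilde P_{Q(i,J_l)}=P_l-N^{-2}\xi_l,$$
and the operator $P_l$ does not depend on $\xi_1,\dots,\xi_M$. It has at most $C(R\sqrt\lambda)^n\leq CN^{55n}$ eigenvalues below $1$. So for fixed $(\lambda,\mu)$ the probability of $\dist(0,\sigma(\widetilde P_{Q(i,J_l)}))<3\eta$ is at most
$$CN^{55n+2}\eta\leq1/2 .$$
The probability that this happens for all $l$ is at most $2^{-M}$.

We take the union bound over an $(\eta/10)$-net of $I\times[-1,2]$, which has at most $N^C$ points, and over the $2n$ choices made at the beginning. When $(\lambda,\mu)$ is replaced by the nearest point of the net, the operator $\lambda\widetilde P=-\Delta-\lambda(\mu+\sum r_j)$ changes by less than $\lambda\eta/2$ in norm. Thus the bound $3\eta$ at the points of the net gives the bound $\eta$ everywhere.
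\end{proof}

We call the point $x^0$ \textit{shielded} if the events of Lemmas \ref{lm42} and \ref{lm43} occur for it. Thus
\begin{gather}\label{shield}
\Prob_\F\{x^0\text{ is shielded}\}\geq1-2e^{-N^2}.
\end{gather}

\begin{proposition}\label{prop4}
Let $x^0$ be shielded, $\Omega=X(x^0,3R)$, $\lambda\in I$ and $\dist(\lambda,\Sigma(\Omega))\geq e^{-N}$. Then every solution $u\in L_2(\Omega)$ of $\A_mu=\lambda u$ satisfies
$$\|u\|_{X(x^0,R)}\leq e^{-N}\|u\|_\Omega .$$
\end{proposition}

\begin{proof}
Again let $x^0=0$. By Lemma \ref{lm41} the equation has the form $(\widetilde P-V)u=0$ with $\mu=1+w_0-m^2/\lambda\leq2$. Let $J_i^\pm\subset\pm(R,2R)$ be the intervals given by Lemma \ref{lm43} for these $\lambda$ and $\mu$, and let $t_i^\pm$ be their midpoints. Lemma \ref{lm34} applies in each of the $2n$ boxes $Q(i,J_i^\pm)$.

Take $\psi(x)=\prod_i\psi_i(x_i)$, where the cut-off $\psi_i$ equals $1$ on $[t_i^-,t_i^+]$ and is supported in $[t_i^--1,t_i^++1]$. Every point of $\supp\nabla\psi$ lies in one of the boxes $Q(i,J_i^\pm)$, at distance at least $D/8$ from its boundary. Covering this support by at most $N^C$ cubes, we get
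$$\|u\|_{\supp\nabla\psi}\leq N^Ce^{-cN^2}\|u\|_\Omega .$$
Now \eqref{cavity} gives $\|\psi u\|\leq N^Ce^{N-cN^2}\|u\|_\Omega$. Since $\psi=1$ on $X(0,R)$, the proposition follows.
\end{proof}

\section{\label{sec5}Proof of the multiscale estimate}

For $z\in\Z^n$ and an integer $L\geq0$ put
$$\Omega_L(z)=X\big(2Rz,(2L+1)R\big),\qquad u[z]=\|u\|_{\Omega_0(z)}.$$
Up to a null set, $\Omega_L(z)$ is the union of the cells $\Omega_0(w)$ with $|w-z|\leq L$. We say that $\Omega_L(z)$ is \textit{$(\lambda,\kappa)$-good} if every solution $u\in L_2(\Omega_L(z))$ of $\A_mu=\lambda u$ satisfies
$$u[z]\leq e^{-\kappa L}\max_{|w-z|\leq L}u[w].$$
Otherwise the cube is \textit{$(\lambda,\kappa)$-bad}. This property depends only on the restriction of $\rho$ to the cube.\footnote{The events below which involve a quantifier over $\lambda$ and $u$ are projections of Borel sets in Polish spaces. They are measurable once the probability space is completed.}

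When $\F$ is given, the restriction of $\rho$ to a set is determined by the remaining Poisson points and the variables $\omega_\gamma$ located within the distance $C(\Lambda_{s-1}+k_s)$ of that set. By \eqref{scales} and \eqref{kN} this distance is less than $N^p$ for some $p=p(n,\theta)\geq1$. We set
$$L_0=\lceil N^p\rceil,\qquad L_{j+1}=L_j^2,\qquad\zeta=\frac1{10p}.$$
If $L\geq L_0$ and the points $z_l$ are at mutual distances at least $4L$, then the restrictions of $\rho$ to the cubes $\Omega_L(z_l)$ are independent under $\Prob_\F$. The sets $\Gamma(\Omega_L(z_l))$ are then disjoint.

\begin{proposition}\label{prop5}
For all $j\geq0$ and $|z-z'|\geq4L_j$,
$$\Prob_\F\big\{\exists\lambda\in I:\ \Omega_{L_j}(z)\text{ and }\Omega_{L_j}(z')\text{ are both $(\lambda,1)$-bad}\big\}\leq\exp(-L_j^\zeta).$$
\end{proposition}

\begin{proof}
Put $\kappa_0=2$ and $\kappa_{j+1}=\kappa_j-3L_j^{-1/2}$. For large $N$ all $\kappa_j$ exceed $1$. We prove the estimate by induction, with $\kappa_j$ in place of $1$.

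\smallskip
\textit{The initial scale.} By \eqref{shield} and Lemma \ref{lm35}, the following two statements hold outside an event of probability at most $N^Ce^{-N}\leq\exp(-L_0^\zeta)$.
\begin{itemize}
\item The centres of all cells of $\Omega_{L_0}(z)$ and $\Omega_{L_0}(z')$ are shielded.
\item If $\Omega_1(w)\subset\Omega_{L_0}(z)$ and $\Omega_1(w')\subset\Omega_{L_0}(z')$, then no $\lambda\in I$ is within $e^{-N}$ of both $\Sigma(\Omega_1(w))$ and $\Sigma(\Omega_1(w'))$.
\end{itemize}
Let $\lambda\in I$. In at least one of the two cubes, Proposition \ref{prop4} applies to every subcube $\Omega_1(w)$. It gives $u[w]\leq e^{-2}\max_{|w'-w|\leq1}u[w']$. Applying this $L_0$ times, starting at the centre, we see that this cube is $(\lambda,2)$-good.

\smallskip
\textit{The inductive step.} Let $L=L_j$, $\kappa=\kappa_j$, $K=\lceil L^{1/4}\rceil$ and $|z-z'|\geq4L^2$. We exclude two events.

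The first is that, for some $\lambda\in I$, one of the cubes $\Omega_{L^2}(z)$, $\Omega_{L^2}(z')$ contains $2K$ cubes $\Omega_L(w)$ which are $(\lambda,\kappa)$-bad and whose indices $w$ are at mutual distances at least $4L$. Group these cubes into $K$ pairs. By independence and the induction hypothesis, the probability of this event is at most
$$2(3L^2)^{2nK}\exp(-KL^\zeta)\leq\exp(-L^{1/4}).$$

The second is that some $\lambda\in I$ is within $e^{-\sqrt L}$ of both $\Sigma(\Omega_r(z))$ and $\Sigma(\Omega_{r'}(z'))$, for some integers $1\leq r,r'\leq L^2$. By Lemma \ref{lm35} its probability is at most $L^Ce^{-\sqrt L}$.

Since $2\zeta\leq1/5$, the sum of the two probabilities is less than $\exp(-L^{2\zeta})$. Suppose that neither event occurs, and let $\lambda\in I$. Interchanging $z$ and $z'$ if necessary, we have
$$\dist(\lambda,\Sigma(\Omega_r(z)))\geq e^{-\sqrt L},\qquad1\leq r\leq L^2 .$$
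We show that $\Omega_{L^2}(z)$ is $(\lambda,\kappa_{j+1})$-good. Let $u$ be a solution in this cube, and put $M(r)=\max_{|w-z|\leq r}u[w]$.

Call an integer $r\in[1,L^2-L]$ regular if all the cubes $\Omega_L(w)$ with $|w-z|=r$ are $(\lambda,\kappa)$-good. A maximal $4L$-separated set of indices of bad subcubes has fewer than $2K$ points. So at most $16KL$ values of $r$ are not regular.

For a regular $r$ we apply \eqref{cavity} in $\Omega_r(z)$, with a cut-off which equals $1$ on $\Omega_{r-1}(z)$. This gives
\begin{gather}\label{jump}
M(r-1)\leq L^Ce^{\sqrt L}\max_{|w-z|=r}u[w]\leq e^{2\sqrt L-\kappa L}M(r+L).
\end{gather}
Start with $r=1$. If $r$ is regular, use \eqref{jump} and pass to $r+L+1$. Otherwise use $M(r-1)\leq M(r)$ and pass to $r+1$. Stop when $r>L^2-L$. The number of times that \eqref{jump} is used is at least
$$\frac{L^2-L-16KL}{L+1}\geq L-20K .$$
Therefore
$$u[z]\leq\exp\big(-(\kappa L-2\sqrt L)(L-20K)\big)M(L^2)\leq e^{-\kappa_{j+1}L^2}M(L^2).$$
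Proposition \ref{prop5} is proved.
\end{proof}

All the conditions on the size of $N$ imposed so far are independent of $s$, $s_0$ and $m$. No further conditions will be needed for Theorem \ref{th1}.

\section{\label{sec6}End of proof of Theorem \ref{th1}}

In this section the constants $c,C$ may also depend on $s$, $N_0$ and $m$. Taking expectations, we see that Proposition \ref{prop5} holds for the unconditional probability.

By the Nash inequality, $e^{-\A_m}$ is bounded from $L_2$ to $L_\infty$, uniformly in $\rho$. Hence the spectral projection $\mathcal E=\mathbf 1_I(\A_m)$ satisfies
\begin{gather}\label{trace}
\operatorname{tr}\big(\mathbf 1_{\Omega_0(z)}\,\mathcal E\,\mathbf 1_{\Omega_0(z)}\big)\leq C,\qquad z\in\Z^n .
\end{gather}
We also use the expansion in generalized eigenfunctions, in the following form.

\begin{theorem*}[see \cite{KKS,BS}]
Let $\rho$ be bounded above and below by positive constants. For almost every $\lambda$ with respect to the spectral measure of $\A_m$, the equation $\A_mu=\lambda u$ has a non-zero solution in $\R^n$ for which $\|u\|_{X(x,1)}$ grows at most polynomially in $x$.
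\end{theorem*}

For $z^0\in\Z^n$ let $Z_j(z^0)=\{z:4L_j\leq|z-z^0|\leq16L_{j+1}\}$. By Proposition \ref{prop5} and the Borel--Cantelli lemma, almost surely the following holds for every $z^0$ and all $j$ large enough (depending on $z^0$). If $\lambda\in I$ and $\Omega_{L_j}(z^0)$ is $(\lambda,1)$-bad, then all the cubes $\Omega_{L_j}(z)$ with $z\in Z_j(z^0)$ are $(\lambda,1)$-good.

Let $u\neq0$ be a solution of polynomial growth with $\lambda\in I$, and choose $z^0$ with $u[z^0]>0$. For large $j$ the function $u$ itself shows that $\Omega_{L_j}(z^0)$ is $(\lambda,1)$-bad.

Let $r=|z-z^0|$ be large, and choose $j$ with $8L_j\leq r<8L_{j+1}$. Starting at $z$, we can apply the inequality which defines a good cube $\lfloor r/(2L_j)\rfloor$ times without leaving $Z_j(z^0)$. Thus
$$u[z]\leq e^{-3r/8}\max_{|w-z^0|\leq2r}u[w]\leq C_ue^{-r/4}.$$
The local boundedness estimate for elliptic equations gives $|u(x)|\leq C_u\exp(-|x|/(8R))$. In the original variables the length $R$ becomes $N^{45}/k_s\leq N^{55}/\sqrt\lambda$, and we obtain \eqref{decay1}.

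In particular, spectrally almost every $\lambda\in I$ is an eigenvalue. The set of eigenvalues is countable, so the spectrum in $I$ is pure point.

It remains to prove \eqref{dyn}. Let $\{u_l\}$ be an orthonormal basis of eigenfunctions in the range of $\mathcal E$. For $|f|\leq\mathbf 1_I$ we have
$$\big\|\mathbf 1_{\Omega_0(z)}f(\A_m)\mathbf 1_{\Omega_0(z')}\big\|\leq C\sum_lu_l[z]\,u_l[z'].$$
By \eqref{trace}, $\sum_lu_l[w]^2\leq C$ for every $w$. So the right side is always bounded by $C$.

Let $4L_j\leq|z-z'|<4L_{j+1}$. Outside the event in Proposition \ref{prop5}, for each $l$ one of the cubes $\Omega_{L_j}(z)$, $\Omega_{L_j}(z')$ is good at the eigenvalue of $u_l$. The Cauchy inequality then bounds the sum by $CL_j^{n/2}e^{-L_j}$. Hence its expectation is at most
$$C\exp(-L_j^\zeta)\leq C\exp(-c|z-z'|^{\zeta/2}).$$
Covering the cubes $X(x,1)$ and $X(y,1)$ of the original variables by cells, we get \eqref{dyn} with $\beta=\zeta/3$. This completes the proof of Theorem \ref{th1}.

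\section{\label{sec7}Proof of Theorem \ref{th2}}

We return to the original variables. By \eqref{kN}, $k_{s+1}\leq N_s^{12/\theta}$. Interpolating between the two bounds in \eqref{Ws}, we find that the H\"older seminorm of $W_s$ of order $\alpha=\theta/24$ is at most $Ck_{s+1}^\alpha/N_s\leq CN_s^{-1/2}$. That of $W_*$ is at most $Cg$. Since $g+\sum_sN_s^{-1/2}\to0$ as $N_0\to\infty$, property (i) follows.

Let $s_0$ be finite. The value $\rho^{s_0}(x)$ is determined by the Poisson points and the variables $\omega_\gamma$ located within the distance $3\Lambda_{s_0-1}+2$ of $x$. So $\rho^{s_0}$ has range of dependence
$$r(s_0)=6\Lambda_{s_0-1}+4 .$$
Given $r\geq r(0)$, choose $s_0\leq0$ with $r(s_0)\leq r<r(s_0-1)$ and put $\rho_r=\rho^{s_0}$. By \eqref{kN},
$$r\leq10\Lambda_{s_0-2}\leq10N_{s_0-2}^{B+11/\theta}\leq10N_{s_0-1}^{12/\theta}.$$
If $N_0^\theta\geq2$, the numbers $N_s^{-1}$ decrease at least geometrically as $s\to-\infty$. Therefore
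$$|\rho^{-\infty}-\rho_r|\leq14n\sum_{s<s_0}N_s^{-1}\leq28nN_{s_0-1}^{-1}\leq Cr^{-\theta/12}.$$
For $1\leq r<r(0)$ we take $\rho_r=1$ and enlarge the constant. This proves (ii).

Finally, let $\rho=\rho^{-\infty}$, $\delta>0$ and $S>0$. Choose $s_1$ with $14n\sum_{|s|>s_1}N_s^{-1}\leq\delta$. With positive probability a given cube of side $S$ meets no plate of level $|s|\leq s_1$, and all the $\omega_\gamma$ which influence this cube are at most $\delta$. On this event $|\rho-1|\leq2\delta$ in the cube. For sufficiently distant integer translates of the cube these events are independent, so almost surely one of them occurs.

Thus almost surely there are arbitrarily large cubes on which $\rho$ is arbitrarily close to $1$. Plane waves cut off to these cubes form a Weyl sequence for every $\lambda\geq0$. Since $\A\geq0$, we obtain $\sigma(\A)=[0,\infty)$. This completes the proof of Theorem \ref{th2}.

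\end{document}
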